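\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.1cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\Web}{\mathbf{Web}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\sT}{\overline{\mathbf{Tilt}}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
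\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Orthogonal webs and semisimplification in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that orthogonal webs present the exterior powers of the vector representation over every commutative ring. We compute the semisimplification of tilting modules for symplectic and spin groups in every characteristic, and for all reductive groups in characteristic two. These semisimplifications are built from Verlinde categories, whereas the one for $E_8$ in characteristic $29$ is not.
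\end{abstract}

\subjclass[2020]{Primary: 18M05, 20G05; Secondary: 18M20, 18M30}
\keywords{Webs, tilting modules, Howe duality, positive characteristic, semisimplification}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the two main theorems of Bodish--Tubbenhauer \cite{BT}: the first to arbitrary ground rings, and the second to characteristic two and to the symplectic and spin groups.

\subsection{Motivation}

Webs describe tensor products of exterior powers by generators and relations. For general linear groups this is due to Cautis--Kamnitzer--Morrison \cite{CKM}. In characteristic $p$ the summands of these tensor products are the tilting modules \cite{Do}.

Dividing the category $\Tilt(G)$ of tilting modules of a reductive group $G$ by its negligible morphisms gives the \emph{semisimplification} $\sT(G)$. Its simple objects are the indecomposable tilting modules of dimension prime to $p$. If $p$ is at least the Coxeter number, this is the classical \emph{Verlinde category}. For smaller $p$ much less is known. For $G=\GL(N)$, Etingof--Ostrik \cite[\S8]{EO} ($p=2$) and Brundan--Entova-Aizenbud--Etingof--Ostrik \cite{BEEO} (all $p$) found a Deligne product of Verlinde categories, with one factor for each $p$-adic digit $N_i$ of $N=\sum_iN_ip^i$.

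Bodish--Tubbenhauer \cite{BT} treat the orthogonal group over an infinite field which contains $\sqrt{-1}$ and has characteristic $p\neq2$. They prove:
\begin{enumerate}[label=(\Alph*)]
\item orthogonal webs map fully faithfully to representations of $\Og(N)$, and their additive idempotent completion is $\Tilt(\Og(N))$;
\item $\sT(\Og(N))\cong\boxtimes_i\,\sT(\Og(N_i))$.
\end{enumerate}
They leave open whether their higher $E$-$F$ relations are redundant \cite[\S3.3]{BT}, and they expect their spanning sets to be bases for large $N$ \cite[\S6.3]{BT}. They also point out that a symplectic version of (B) needs new arguments, because the exterior powers are no longer simple \cite[\S1.2]{BT}. The quantum orthogonal webs of \cite{BW} and the spin webs of \cite{BER} give presentations in characteristic zero.

\subsection{What we prove}

For a commutative ring $R$, let $\Og(N)$ be the group scheme $\{g\mid g^Tg=1\}$ over $R$. The category $\Web_R(\Og(N))$ is given in Definition~\ref{D:Web}. It has no $E$-$F$ relations.

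\begin{theorem}\label{T:Web}
For every commutative ring $R$ and every $N\geq1$ there is a fully faithful symmetric monoidal $R$-linear functor
\[
\Web_R(\Og(N))\to\Rep_R(\Og(N)),\qquad k\mapsto\Lambda^k(R^N).
\]
The morphism spaces are free of rank independent of $R$, and the diagrams of Definition~\ref{D:Foot} form a basis when the boundary labels add up to at most $2N$. If $R$ is any field of characteristic different from $2$, then the additive idempotent completion of $\Web_R(\Og(N))$ is $\Tilt(\Og(N))$.
\end{theorem}

For the remaining results, $\F$ is an algebraically closed field of characteristic $p>0$, and all equivalences are $\F$-linear and symmetric monoidal. If $z$ is a central element of a group $\Gamma$ with $z^2=1$, then $\sT(\Gamma)^z$ denotes $\sT(\Gamma)$ with the symmetry multiplied by $-1$ on pairs of objects on which $z$ acts by $-1$. We write $\lambda^T$ for the transpose of a partition.

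\begin{theorem}\label{T:Sp}
Let $p$ be odd, let $n_i$ be the $p$-adic digits of $n$, and let $d_i\in\{0,\dots,p-1\}$ be the residue of $-2n_i$. Then
\[
\sT(\Sp(2n))\;\cong\;\boxtimes_i\,\sT(\Sp(2n_i))\;\cong\;\boxtimes_i\,\sT(\Og(d_i))^{-\mathrm{id}}.
\]
The first equivalence matches the simple object $\boxtimes_iT(\lambda^{(i)})$ with $T(\lambda)$, where $\lambda^T=\sum_ip^i(\lambda^{(i)})^T$.
\end{theorem}

Note that the relevant digits are those of $n$, and not those of the dimension $2n$.

For spin groups the factors are glued together. Let $p$ be odd and let $U=\bigoplus_iU_i$ be an orthogonal sum of nondegenerate quadratic spaces with $\dim U_i=N_i$. Put $\Gamma^+=\SO(U)\cap\prod_i\Og(U_i)$. In the Clifford algebra $\Cl(U)$ consider, for all $i$, the vectors $u\in U_i$ with $u^2=(-1)^{(p^i-1)/2}$. Let $\widetilde\Gamma$ be the group of products of an even number of such vectors. It is a double cover of $\Gamma^+$ with kernel $\{\pm1\}$.

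\begin{theorem}\label{T:Spin}
Let $p$ be odd and $N\geq3$. Then
\[
\sT(\SO(N))\cong\sT(\Gamma^+),\qquad\sT(\Spin(N))\cong\sT(\widetilde\Gamma)^z,
\]
where $z\in\{\pm1\}$ is the image of $2^{(N-\sum_iN_i)/2}$ in $\F$.
\end{theorem}

In characteristic two the group scheme $\Og(N)$ is not smooth. Webs and tilting modules then lead to two different problems, and we solve both.

\begin{theorem}\label{T:Two}
Let $p=2$.
\begin{enumerate}
\item The additive idempotent completion of $\Web_\F(\Og(N))$ has semisimplification $\boxtimes_i\Rep(\Og(N_i))$. Here $\Og(0)$ is trivial and $\Og(1)=\mu_2$.
\item Let $G$ be simple and simply connected. If $G$ has type $E_6$, then $\sT(G)\cong\Rep(\mathbb{G}_m)$. If $G$ has neither type $A$ nor type $E_6$, then $\sT(G)\cong\mathbf{Vec}$: all nontrivial indecomposable tilting modules have even dimension.
\end{enumerate}
\end{theorem}

Type $A$ is covered by \cite{EO}, and central quotients correspond to full subcategories. So (b) completes the case $p=2$ for all connected reductive groups.

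These answers have a common shape. Say that a category is \emph{of Verlinde type} if it is equivalent to some $\sT(\Gamma)^z$, where $\Gamma^\circ$ is reductive with all Coxeter numbers less than $p$ and $\Gamma/\Gamma^\circ$ has order prime to $p$. The natural general statement would be that $\sT(G)$ is always of Verlinde type. This is false.

\begin{theorem}\label{T:E8}
Let $G$ be of type $E_8$ and $p=29$. Then $\sT(G)$ has exactly $44$ simple objects and is not of Verlinde type.
\end{theorem}

\begin{remark}
The pair $(E_8,29)$ is already known to be special. Newton \cite{Ne} found a linearly reductive Lie algebra in the Verlinde category in characteristic $29$ which disproves \cite[Conjecture 4.1]{CEO}, and observed that it arises by semisimplifying the Lie algebra of type $E_8$ along a subregular nilpotent. Theorem~\ref{T:E8} concerns the semisimplification of the tilting category itself, and its proof does not use \cite{Ne}.

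There are $24$ other pairs of an exceptional type and an odd prime below its Coxeter number. We do not determine $\sT(G)$ for these.
\end{remark}

\subsection{How we prove this}

\subsubsection{The presentation}
The proof of (A) in \cite{BT} goes through Howe duality and highest weight theory for $\Og(N)$, and the latter needs $\frac12$. We use highest weight theory only for $\GL(N)$. Orthogonal invariants are $\GL(N)$-maps into the coordinate ring of the space of symmetric forms. This ring has a good filtration in every characteristic \cite{DP,Bo}, and the layers of the filtration are produced by caps. The spanning set is modeled on the chicken foot diagrams of \cite{BEEO,BT}.

\subsubsection{Odd characteristic}
The arguments of \cite{BEEO,BT} rest on the fact that merges into $\Lambda^{p^i}$ are negligible, which fails for symplectic groups. We look instead at the Howe dual group $H$ of Adamovich--Rybnikov \cite{AR}. Their duality is known to relate tilting multiplicities to simple $H$-modules, see for example \cite{Fo}. The new point is that the whole symmetric monoidal category can be recovered from the characters $\chi^n$ of the dual groups. The factorization over digits then comes from the identity $\chi^n=\prod_i(\chi\circ\Fr^i)^{n_i}$ and Steinberg's tensor product theorem. For $\Og(N)$ this gives a form of (B) that keeps track of the Clifford algebra, which leads to spin groups.

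\subsubsection{The remaining cases}
For $p=2$ we prove a tilting analog of Fong's lemma on self-dual simple modules. For $E_8$ we use translation functors and the Casimir operator.

\section{Orthogonal diagrammatics}

\subsection{Webs over a ring}

We write $c$ for symmetries, $\one$ for the monoidal unit and $1$ for identity morphisms.

\begin{definition}\label{D:Web}
Let $\Web_R(\Og(N))$ be the strict symmetric monoidal $R$-linear category generated by objects $k\in\Z_{>0}$ and by \emph{merges, splits, caps and cups}
\[
m_{k,l}\colon k\otimes l\to k+l,\quad s_{k,l}\colon k+l\to k\otimes l,\quad\ca_k\colon k\otimes k\to\one,\quad\cu_k\colon\one\to k\otimes k.
\]
The label $0$ stands for $\one$, and generators with an index $0$ are identities. The relations are as follows.
\begin{enumerate}[label=(W\arabic*)]
\item The \emph{type A relations}: merges are associative, splits are coassociative, and
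\begin{gather*}
m_{l,k}c=(-1)^{kl}m_{k,l},\qquad cs_{k,l}=(-1)^{kl}s_{l,k},\qquad m_{k,l}s_{k,l}=\tbinom{k+l}{k},\\
s_{r,k+l-r}m_{k,l}=\sum_{k-a+b=r}(-1)^{ab}(m_{k-a,b}\otimes m_{a,l-b})(1\otimes c\otimes1)(s_{k-a,a}\otimes s_{b,l-b}).
\end{gather*}
The last two are the \emph{digon} and the \emph{Schur} relation.
\item The \emph{symmetry}, \emph{rotation} and \emph{lollipop} relations:
\begin{gather*}
\ca_kc=\ca_k,\qquad\ca_{k+l}(m_{k,l}\otimes1)=(\ca_k\otimes\ca_l)(1\otimes c\otimes1)(1\otimes1\otimes s_{k,l}),\\
\ca_ks_{k,k}=0\quad(k>0).
\end{gather*}
\item The two zigzag relations for $\ca_k$ and $\cu_k$, the \emph{circle} relation $\ca_k\cu_k=\binom Nk$, and $1_k=0$ for $k>N$.
\end{enumerate}
\end{definition}

\begin{notation}
Objects are sequences $\K=(k_1,\dots,k_m)$. We put $|\K|=\sum_jk_j$ and $\Lambda^\K=\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_m}$. Let $P(\K)$ be the space of morphisms $\K\to\one$ in the category defined in the same way, but without cups and without (W3). It does not depend on $N$.
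\end{notation}

Let $v_S$ be the standard basis of $\Lambda(R^n)$. Interpret merges and splits as the product and coproduct of $\Lambda(R^n)$, and $c$ as the flip without signs. Then (W1) holds. For a symmetric matrix $b$, put
\begin{equation}\label{E:Minor}
\ca_k(v_S\otimes v_T)=\det(b_{S,T}).
\end{equation}
Then (W2) holds as well. Indeed, symmetry is clear and rotation is the Laplace expansion. The lollipop relation is a polynomial identity in $b$ with integer coefficients. It is obvious for diagonal $b$, so it holds for all complex $b$ by a change of basis.

Taking $n=N$, $b$ the identity matrix and $\cu_k=\sum_{|S|=k}v_S\otimes v_S$ defines the functor in Theorem~\ref{T:Web}.

\begin{remark}
Up to rescaling $\ca_k$ and $\cu_k$ by $(-1)^{\binom k2}$, our relations are the type A, ribbon, circle and lollipop relations of \cite[\S3.1]{BT}. By Theorem~\ref{T:Web} they imply every identity between the corresponding intertwiners. In particular, no higher $E$-$F$ relations have to be imposed.
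\end{remark}

\subsection{A spanning set}

\begin{definition}\label{D:Foot}
Let $\mathcal{A}(\K)$ be the set of symmetric matrices with entries in $\Z_{\geq0}$, zero diagonal and row sums $\K$. For $A\in\mathcal{A}(\K)$ define $D_A\colon\K\to\one$ by splitting the $i$th strand into legs $A_{i1},\dots,A_{im}$ and joining leg $(i,j)$ to leg $(j,i)$ with a cap.
\end{definition}

We think of $A$ as a graph with weighted edges. Reordering the legs at a vertex only changes the sign of $D_A$. Diagrams with nonempty target are obtained by bending strands.

\begin{lemma}\label{L:Span}
The $D_A$ span $P(\K)$.
\end{lemma}

\begin{proof}
We check that their span is stable under precomposition with the generators. A crossing permutes two vertices, and a cap adds an isolated edge.

A split fuses two vertices $x,y$. If $A_{xy}>0$, then coassociativity and cocommutativity produce a lollipop, so the result is zero. Otherwise we may get pairs of parallel edges. By rotation and the digon relation, parallel edges of weights $a,b$ equal $\pm\binom{a+b}{a}$ times one edge of weight $a+b$.

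For a merge at a vertex $x$, apply the Schur relation repeatedly to move it past the splits at $x$. In each term there is then one merge on each edge at $x$. Rotation turns it into a split at the other end of that edge, which is a vertex different from $x$. So each term is $\pm D_{A'}$ for some $A'$.
\end{proof}

\begin{lemma}\label{L:Cups}
The map $P(\K)\to\Hom_{\Web_R(\Og(N))}(\K,\one)$ is surjective.
\end{lemma}

\begin{proof}
Let $t_{k,l}\in\End(k)$ be the partial trace of $s_{k,l}m_{k,l}$ over the strand $l$. We show by induction on $l$ that $t_{k,l}$ is a scalar, the case $l=0$ being trivial. The Schur relation and cyclicity of the trace give
\[
t_{k,l}=\sum_a(-1)^am_{k-a,a}(1\otimes t_{a,l-a})s_{k-a,a}.
\]
Here $t_{0,l}$ is a circle, and $t_{a,l-a}$ is a scalar for $a>0$ by induction. The digon relation proves the claim.

It suffices to show that $D_A(1\otimes\cu_k)$ can be written without cups. Let $x,y$ be the two vertices joined by the cup, and put $a=A_{xy}$. By rotation and zigzag, the cup together with the edge $xy$ is the cup $\cu_{k-a}$ decorated by $\pm t_{k-a,a}$. So we may assume $a=0$. Now rotation replaces the splits at $y$ by merges of the legs coming from the other vertices, followed by a single cap $\ca_k$. This cap cancels the cup.
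\end{proof}

\section{The diagrammatic presentation}

\subsection{Webs and symmetric forms}

In this subsection $R$ is an algebraically closed field of any characteristic. Let $B_n=\mathrm{Sym}(\mathrm{Sym}^2R^n)$ be the coordinate ring of the space of symmetric bilinear forms on $R^n$. Using the generic form in \eqref{E:Minor} gives a map
\[
\mathrm{ev}_n\colon P(\K)\to\Hom_{\GL(n)}(\Lambda^\K,B_n).
\]
Besides the standard theory of good filtrations \cite[II.4, II.A]{Ja}, we use two known results.
\begin{enumerate}[label=(\roman*)]
\item The degree $d$ part of $B_n$ has a filtration whose factors are the dual Weyl modules $\nabla(2\lambda)$, once for each partition $\lambda$ of $d$ with at most $n$ parts \cite[\S5]{DP}, \cite{Bo}.
\item The $\Lambda^\K$ are tilting $\GL(n)$-modules, and every $\GL(n)$-map between them is a linear combination of diagrams built from merges, splits and crossings \cite{Do}, \cite[\S4]{BEEO}.
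\end{enumerate}
For a partition $\lambda$ with columns $l_1,l_2,\dots$ we have $(2\lambda)^T=(l_1,l_1,l_2,l_2,\dots)$. Put $\ca_\lambda=\ca_{l_1}\otimes\ca_{l_2}\otimes\cdots$. Let $\kappa_{\lambda,\K}$ be the Kostka number of shape $(2\lambda)^T$ and content $\K$, and let
\[
r_n(\K)=\sum_{\lambda\,:\,l_1\leq n}\kappa_{\lambda,\K}.
\]

\begin{lemma}\label{L:Layers}
There are elements $\ca_\lambda w\in P(\K)$, with $w\colon\K\to(2\lambda)^T$, whose images under $\mathrm{ev}_n$ form a basis of $\Hom_{\GL(n)}(\Lambda^\K,B_n)$. There are $\kappa_{\lambda,\K}$ of them for each $\lambda$ with at most $n$ parts. If $2n\geq|\K|$, then they form a basis of $P(\K)$, and $r_n(\K)=|\mathcal{A}(\K)|$.
\end{lemma}

\begin{proof}
Everything vanishes if $|\K|$ is odd, so let $|\K|=2d$. List the partitions of $d$ with at most $n$ parts as $\lambda^1,\lambda^2,\dots$, in an increasing order that refines dominance. Let $B^j$ be the largest submodule of the degree $d$ part of $B_n$ each of whose dominant weights is dominated by some $2\lambda^i$ with $i\leq j$. By (i) we have $B^j/B^{j-1}\cong\nabla(2\lambda^j)$.

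Let $\lambda=\lambda^j$. The module $\Lambda^{(2\lambda)^T}$ has highest weight $2\lambda$, with multiplicity one, so $\mathrm{ev}_n(\ca_\lambda)$ takes values in $B^j$. It sends the highest weight vector to a product of principal minors, which is nonzero and not in $B^{j-1}$. The induced map $\Lambda^{(2\lambda)^T}\to\nabla(2\lambda)$ is therefore nonzero. Such a map is unique up to a scalar, is surjective, and has a kernel with a good filtration. Hence every map $\Lambda^\K\to\nabla(2\lambda)$ lifts to $\Lambda^{(2\lambda)^T}$, and by (ii) the lift comes from some $w$.

By characters, $\Hom(\Lambda^\K,\nabla(2\lambda))$ has dimension $\kappa_{\lambda,\K}$. Since $\Hom(\Lambda^\K,-)$ is exact on modules with good filtrations, the first two claims follow.

Littlewood's identity for Schur functions \cite[I.5, Example 5]{Mac} reads
\[
\sum_\lambda s_{(2\lambda)^T}(x)=\prod_{i<j}(1-x_ix_j)^{-1}.
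\]
For $n\geq d$, the coefficient of $x^\K$ gives $r_n(\K)=|\mathcal{A}(\K)|$. So our linearly independent elements form a basis of $P(\K)$ by Lemma~\ref{L:Span}.
\end{proof}

\begin{lemma}\label{L:Orbit}
The group scheme $\Og(N)$ has dimension $\binom N2$, and evaluation at the standard form is an isomorphism
\[
\Hom_{\GL(N)}(\Lambda^\K,B_N)\to\Hom_{\Og(N)}(\Lambda^\K,R).
\]
\end{lemma}

\begin{proof}
The scheme-theoretic stabilizer of the standard form is $\Og(N)$, so the quotient $\GL(N)/\Og(N)$ is the orbit of this form. In characteristic different from $2$ the orbit consists of all nondegenerate symmetric forms. In characteristic $2$ it consists of those that are not alternating \cite{Al}. In both cases it is open, which gives the dimension.

In characteristic $2$ the alternating forms have codimension $N$, and none of them is nondegenerate if $N=1$. So the ring of functions on the orbit is always $B_N[\delta^{-1}]$, where $\delta=\det b$. By Frobenius reciprocity,
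\[
\Hom_{\Og(N)}(\Lambda^\K,R)\cong\Hom_{\GL(N)}(\Lambda^\K,B_N[\delta^{-1}]).
\]
By (i), each $\delta^{-j}B_N/B_N$ has a good filtration with factors $\nabla(\mu)$ such that $\mu_N<0$. No such $\mu$ is a weight of $\Lambda^\K$. Thus every map $\Lambda^\K\to B_N[\delta^{-1}]$ lands in $B_N$.
\end{proof}

\subsection{Fully faithful}

\begin{proof}[Proof of Theorem~\ref{T:Web}]
By duality it suffices to consider $M_R=\Hom_{\Web_R(\Og(N))}(\K,\one)$.

First let $R$ be an algebraically closed field. Take the basis of $P(\K)$ given by Lemma~\ref{L:Layers} for large $n$. If $\lambda$ has more than $N$ parts, then $\ca_\lambda w$ vanishes in $M_R$. So $\dim M_R\leq r_N(\K)$ by Lemma~\ref{L:Cups}. By Lemma~\ref{L:Layers} for $n=N$ and Lemma~\ref{L:Orbit}, the map $M_R\to\Hom_{\Og(N)}(\Lambda^\K,R)$ is surjective and its target has dimension $r_N(\K)$. So it is an isomorphism.

In general $M_R=R\otimes M_\Z$, because the presentation is defined over $\Z$. The group $M_\Z$ is finitely generated and has dimension $r_N(\K)$ over every field, so it is free of that rank. If $|\K|\leq2N$, the rank is $|\mathcal{A}(\K)|$, so the spanning set $\{D_A\}$ is a basis.

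The ring $\Z[\Og(N)]$ is given by $\binom{N+1}{2}$ equations in $N^2$ variables, and all fibers have dimension $\binom N2$. So it is a relative complete intersection, and therefore flat over $\Z$. Put $X=\Hom_\Z(\Lambda^\K,\Z)$ and consider the complex
\[
0\to M_\Z\to X\to X\otimes\Z[\Og(N)],
\]
whose last map is the coaction minus $x\mapsto x\otimes1$. Its terms are torsion free, and it is exact after tensoring with any field. So it is exact, and the cokernels of both maps are torsion free. Hence it stays exact after tensoring with any $R$. This is full faithfulness.

Finally, let $R$ be a field of characteristic different from $2$. A representation is called tilting if it becomes tilting over the algebraic closure. There the tilting modules are the summands of direct sums of the $\Lambda^\K$ \cite[\S7.2]{BT}. A representation is such a summand if and only if its identity is a sum of maps that factor through the $\Lambda^\K$. This is a linear condition, so it descends to $R$.
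\end{proof}

\section{Semisimplification in odd characteristic}

\subsection{A reminder on semisimplifications}\label{SS:Reminder}

This subsection applies to all $p$. A morphism $f\colon X\to Y$ in a rigid symmetric category with $\End(\one)=\F$ is \emph{negligible} if $\tr(gf)=0$ for all $g\colon Y\to X$. An object is negligible if its identity is. We say that some objects \emph{generate} a category if every object is a summand of a direct sum of their tensor products.

We use the following from \cite[\S2]{BEEO}. For a category of representations closed under tensor products, duals, sums and summands, the quotient by negligible morphisms is semisimple. Its simple objects are the indecomposables of nonzero dimension in $\F$. Moreover, the kernel of a full symmetric monoidal functor to a semisimple symmetric tensor category is the ideal of negligible morphisms. Consequently:
\begin{equation}\label{E:Common}
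\parbox{0.85\textwidth}{If a rigid symmetric category with $\End(\one)=\F$ has full symmetric monoidal functors to two semisimple symmetric tensor categories, and the images generate, then the two targets are equivalent.}
\end{equation}

Let $\Gamma$ have reductive identity component and component group of order prime to $p$. A $\Gamma$-module is \emph{tilting} if its restriction to $\Gamma^\circ$ is. By averaging, restriction to a subgroup of finite index preserves negligible morphisms. We have $\sT(\Gamma_1)^{z_1}\boxtimes\sT(\Gamma_2)^{z_2}\cong\sT(\Gamma_1\times\Gamma_2)^{(z_1,z_2)}$, where the monoidal structure of the equivalence is given by the Koszul sign rule.

\begin{lemma}\label{L:Rebuild}
Let $\cC$ be an additive idempotent complete symmetric monoidal category generated by an object $F$, with maps $\eta\colon\one\to F$ and $\varepsilon\colon F\to\one$ such that $\varepsilon\eta=1$. Let $\cC',F',\eta',\varepsilon'$ be another such datum. Suppose that $\theta_m\colon\End(F^{\otimes m})\to\End(F'^{\otimes m})$, for $m\geq1$, are algebra isomorphisms with
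\[
\theta_{a+b}(f\otimes g)=\theta_a(f)\otimes\theta_b(g),\qquad\theta_1(\eta\varepsilon)=\eta'\varepsilon',\qquad\theta_2(c)=c.
\]
Then there is an equivalence $\cC\to\cC'$ that sends $F,\eta,\varepsilon$ to $F',\eta',\varepsilon'$ and induces the $\theta_m$.
\end{lemma}

\begin{proof}
For $m\geq a$, use $\eta$ and $\varepsilon$ to identify $F^{\otimes a}$ with the image of $e_a=1^{\otimes a}\otimes(\eta\varepsilon)^{\otimes(m-a)}$. Then $\Hom(F^{\otimes a},F^{\otimes b})=e_b\End(F^{\otimes m})e_a$ for $m\geq a,b$, and $\theta_m$ maps this space isomorphically onto $\Hom(F'^{\otimes a},F'^{\otimes b})$. Increasing $m$ amounts to tensoring with $\eta\varepsilon$, so the isomorphism does not depend on $m$. We obtain a fully faithful functor on tensor powers.

The endomorphism that represents $f\otimes g$ is the tensor product of those that represent $f$ and $g$, composed on both sides with permutations of the factors. The $\theta_m$ preserve permutations, so the functor is symmetric monoidal. Now pass to sums and summands.
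\end{proof}

\subsection{Howe duality and Steinberg's theorem}

For the rest of this section $p$ is odd. We treat two cases at once:
\[
\begin{array}{c|c|c}
V_n&G_n&H_m\\\hline
\text{orthogonal of dimension }n&\Og(n)&\Spin(2m)\\
\text{symplectic of dimension }2n&\Sp(2n)&\Sp(2m)
\end{array}
\]
In both cases $V_n$ is an orthogonal sum of $n$ copies of $V_1$, and $F_n=\Lambda(V_n)$ is a tilting module that generates $\Tilt(G_n)$. The space $F_n^{\otimes m}=\Lambda(V_n\otimes\F^m)$ is the spin module of the quadratic space $V_n\otimes(\F^m\oplus(\F^m)^*)$. In this way $H_m$ acts on it by even operators, and we have \emph{Howe duality} (\cite{AR}; see also \cite[\S5.2]{BT} for the orthogonal case):
\begin{equation}\label{E:Howe}
\text{the group algebra }\F H_m\text{ maps onto }\End_{G_n}(F_n^{\otimes m}).
\end{equation}
The actions are defined over $\F_p$, and by construction they have the following properties.
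\begin{enumerate}[label=(H\arabic*)]
\item The isomorphism $\Lambda(V_{a+b}\otimes\F^m)\cong\Lambda(V_a\otimes\F^m)\otimes\Lambda(V_b\otimes\F^m)$ is $H_m$-equivariant.
\item Through the block map $H_a\times H_b\to H_{a+b}$, the action on $F_n^{\otimes a}\otimes F_n^{\otimes b}$ is the tensor product of the two actions.
\item The subspace $\Lambda^\K(V_n)$ is the weight space of weight $(k_j-\frac12\dim V_n)_j$, and $\SL(m)\subset H_m$ acts through its natural action on $\F^m$.
\end{enumerate}
Write $n=\sum_in_ip^i$ with $0\leq n_i<p$, and put
\[
V=V_n,\quad U_i=V_{n_i},\quad U=\bigoplus_iU_i,\quad\Gamma=\prod_iG_{n_i},\quad F=\Lambda(V),\quad F'=\Lambda(U).
\]
We grade $F$ as usual. We grade $F'$ by placing $U_i$ in degree $p^i$. Since $p$ is odd, this induces the usual parity on $F'$.

\begin{proposition}\label{P:Digits}
There is an equivalence $\Theta\colon\sT(G_n)\to\sT(\Gamma)$ with $\Theta(F)=F'$ as graded objects. In the orthogonal case, under the standard identifications $\Lambda(V)=\Cl(V)$ and $\Lambda(U)=\Cl(U)$, it takes Clifford multiplication to Clifford multiplication.
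\end{proposition}

\begin{proof}
Let $\Fr$ be the Frobenius endomorphism of $H_m$. Let $h\in H_m$ act on
\[
F'^{\otimes m}=\Lambda(U\otimes\F^m)=\bigotimes_i\Lambda(U_i\otimes\F^m)
\]
by $\Fr^i(h)$ on the $i$th factor. Writing $\overline{\End}$ for endomorphisms in the semisimplification, we get algebra maps
\[
\rho_m\colon\F H_m\to\overline{\End}(F^{\otimes m}),\qquad\rho_m'\colon\F H_m\to\overline{\End}(F'^{\otimes m})=\bigotimes_i\overline{\End}(F_{n_i}^{\otimes m}).
\]

\textit{Step 1: both maps are surjective.} For $\rho_m$ this is \eqref{E:Howe}. Also by \eqref{E:Howe}, the semisimple algebra $\overline{\End}(F_{n_i}^{\otimes m})$ is $\prod_L\End_\F(L)$, where $L$ runs over some set of pairwise nonisomorphic $H_m$-composition factors of $F_{n_i}^{\otimes m}$. Let $\mu$ be the highest weight of such an $L$. By (H3) we have $|\mu_j|\leq n_i/2$ in the orthogonal case, and $0\leq\mu_j\leq n_i$ in the symplectic case. Either way $\langle\mu,\alpha^\vee\rangle\leq n_i<p$ for all simple roots $\alpha$, so $\mu$ is restricted.

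Choose one such module $L_i$ for each $i$. By Steinberg's tensor product theorem \cite[II.3.17]{Ja}, the tensor product of the Frobenius twists $L_i^{(i)}$ is simple, and different choices give nonisomorphic modules. This remains true for the torus $\Spin(2)$, because the sums $\sum_ik_ip^i$ with $0\leq k_i\leq n_i$ are distinct. The density theorem shows that $\rho_m'$ is surjective.

\textit{Step 2: the kernels agree.} Let $\chi$ be the $\F$-valued character of $H_m$ on $F_1^{\otimes m}$. This module is defined over $\F_p$, so $\chi(\Fr(h))=\chi(h)^p$. By (H1),
\[
\tr\rho_m(h)=\chi(h)^n=\prod_i\chi(\Fr^i(h))^{n_i}=\tr\rho_m'(h).
\]
Trace forms in a semisimplification are nondegenerate. By Step 1, both kernels are therefore equal to $\{x\mid\tr\rho_m(xy)=0\text{ for all }y\in\F H_m\}$. So there are algebra isomorphisms $\theta_m$ with $\theta_m\rho_m=\rho_m'$.

\textit{Step 3: Lemma~\ref{L:Rebuild} applies.} Compatibility with tensor products follows from (H2). The maximal torus of $H_1$ acts with weight $k-\frac12\dim V$ on the degree $k$ parts of both $F$ and $F'$. Hence $\theta_1$ matches the projectors onto these parts. Degree zero provides $\eta,\varepsilon$ and $\eta',\varepsilon'$.

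Let $r\in\SL(2,\F_p)\subset H_2$ be given by $e_1\mapsto e_2$ and $e_2\mapsto-e_1$. It acts on $F\otimes F$ by
\[
x\otimes y\mapsto(-1)^{|x||y|+|y|}\,y\otimes x.
\]
Since $\Fr(r)=r$, the same formula holds on $F'\otimes F'$ by (H1) and (H3). So on both sides $c$ is the same expression in $r$ and the parity projectors, and $\theta_2(c)=c$. This gives $\Theta$.

\textit{Step 4: Clifford multiplication.} The group $\Spin(4)$ acts on $\Lambda(\F^2)$ as the product of the special linear groups of the even and the odd part. So there is $g\in\Spin(4,\F_p)$ with
\[
1\mapsto1,\qquad e_1e_2\mapsto e_1e_2+1,\qquad e_1\mapsto e_1,\qquad e_2\mapsto e_2+e_1.
\]
For a line with a vector of square one, $(1\otimes\varepsilon)\circ g$ is visibly Clifford multiplication. For an orthogonal sum, both maps are the super tensor products of the maps for the summands. So they agree for $V$ and for $U$. As $\Fr(g)=g$, the functor $\Theta$ matches these two maps.
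\end{proof}

\subsection{Symplectic groups}

\begin{proof}[Proof of Theorem~\ref{T:Sp}]
The first equivalence is Proposition~\ref{P:Digits}.

For the second, the exterior powers of degree less than $p$ are summands of tensor powers. So $\Tilt(\Sp(2n_i))$ and $\Tilt(\Og(d_i))$ are generated by the vector representations. In $\sT(\Sp(2n_i))^{-\mathrm{id}}$ the vector representation has a symmetric self-duality and dimension $-2n_i=d_i$ in $\F$. Thus the Brauer category with loop value $d_i$ maps to both $\sT(\Sp(2n_i))^{-\mathrm{id}}$ and $\sT(\Og(d_i))$. Both functors are full by the first fundamental theorem of invariant theory \cite{DP}. Apply \eqref{E:Common} and twist back.

It remains to match highest weights. Pad sequences $\K$ with zeros, and order them first by increasing $|\K|$ and then by decreasing lexicographic order. This total order is compatible with addition. We claim that $\lambda^T$ is the least $\K$ for which $T(\lambda)$ is a summand of $\Lambda^\K$.

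The module $\Lambda^{\lambda^T}$ has highest weight $\lambda$, so it has $T(\lambda)$ as a summand. Conversely, if $\lambda$ is a weight of $\Lambda^\K$, then $|\K|\geq|\lambda|$. In case of equality there is a $0$-$1$ matrix with row sums $\lambda$ and column sums $\K$. Then $k_1+\dots+k_j\leq\lambda^T_1+\dots+\lambda^T_j$ for all $j$, which proves the claim.

Since $\Theta$ respects gradings, $\Theta(\Lambda^\K)$ is the direct sum of the objects $\boxtimes_i\Lambda^{\K^{(i)}}(U_i)$ with $\sum_ip^i\K^{(i)}=\K$. By the claim, the least $\K$ for which this contains the simple object $\boxtimes_iT(\lambda^{(i)})$ is $\sum_ip^i(\lambda^{(i)})^T$.
\end{proof}

\begin{remark}
Among the categories $\sT(\Og(d))$ with $d<p$, only the one for $d=2$ has infinitely many simple objects. So $\Sp(2n)$ has finitely many indecomposable tilting modules of dimension prime to $p$ if and only if no digit of $n$ equals $p-1$.
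\end{remark}

\subsection{Spin groups}

Let $S$ be an object with a self-duality of symmetry type $\epsilon=\pm1$. Then $S\otimes S$ is an algebra, the internal endomorphism algebra of $S$. It carries the anti-involution $\epsilon c$, which takes adjoints.

\begin{lemma}\label{L:Root}
Let $\cC,\cC'$ be $\Z/2$-graded semisimple symmetric tensor categories, generated by odd objects $S,S'$ that have self-dualities of the same type $\epsilon$ and the same dimension $d\neq0$. Suppose that an equivalence $\Theta$ between the even parts takes $S\otimes S$ to $S'\otimes S'$, as algebras with anti-involution. Then $\cC\cong\cC'$.
\end{lemma}

\begin{proof}
Let $A=S\otimes S$. The trace map $A\to\one$ is $d^{-1}$ times the trace of the regular representation, so $\Theta$ preserves it. Hence $\Theta$ also preserves the trace form on $A$ and its copairing.

A Brauer diagram $S^{\otimes2a}\to\one$ decomposes into cycles once its endpoints are grouped into $a$ consecutive pairs. Up to a sign that depends only on $\epsilon$ and the diagram, each cycle is the trace of a product of the corresponding factors $A$, with the anti-involution applied to some of them. So $\Theta$ preserves these diagrams. Using the copairing, it preserves all Brauer diagrams between even tensor powers of $S$.

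For $a+b$ even, bending strands and applying $\Theta$ gives isomorphisms
\[
\Hom(S^{\otimes a},S^{\otimes b})\cong\Hom(S^{\otimes(a+b)},\one)\cong\Hom(S'^{\otimes(a+b)},\one)\cong\Hom(S'^{\otimes a},S'^{\otimes b}).
\]
For $a+b$ odd both sides vanish. After bending, identities and symmetries are Brauer diagrams. Compositions and tensor products are obtained by tensoring two maps to $\one$ and precomposing with a Brauer diagram between even powers. So these isomorphisms define a fully faithful symmetric monoidal functor, and it extends to an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Spin}]
Take $\Theta$ from Proposition~\ref{P:Digits}, in the orthogonal case with $n=N$. In top degree it sends $\det V$ to $\det U$. For $\Og(N)$-modules $X,Y$ we have
\[
\Hom_{\SO(N)}(X,Y)=\Hom_{\Og(N)}(X,Y)\oplus\Hom_{\Og(N)}(X,Y\otimes\det V),
\]
and the trace pairing respects this decomposition. Every tilting $\SO(N)$-module is a summand of a restricted one. Thus $\sT(\SO(N))$ is the idempotent completion of the category of free modules over the commutative algebra $\one\oplus\det V$ in $\sT(\Og(N))$. The same holds for $\Gamma^+\subset\Gamma$ and $\one\oplus\det U$. Since $\F$ is algebraically closed, rescaling identifies the two algebra structures. So $\Theta$ induces an equivalence $\sT(\SO(N))\cong\sT(\Gamma^+)$.

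Let $\tau$ be the anti-involution of $\Cl(V)$ that fixes $V$. It acts by $(-1)^{\binom k2}$ in degree $k$, so $\Theta$ takes it to the operator $\tau'$ on $\Cl(U)$ given by the same formula. We have
\[
\binom{\sum_ik_ip^i}{2}\equiv\binom{\sum_ik_i}{2}+\sum_ik_i\frac{p^i-1}{2}\pmod 2.
\]
Hence $\tau'$ is the anti-involution that acts on $U_i$ by $(-1)^{(p^i-1)/2}$. It follows that $\tau'(g)g=1$ for all $g\in\widetilde\Gamma$. Conjugation maps $\widetilde\Gamma$ onto $\Gamma^+$, as orthogonal groups are generated by reflections. The kernel consists of scalars, so it is $\{\pm1\}$.

The dimensions of $V$ and $U$ have the same parity. If they are even, put $A=\Cl(V)$ and $A'=\Cl(U)$. If they are odd, let $A$ and $A'$ be the even Clifford algebras. In both cases $A=\End_\F(S)$ and $A'=\End_\F(S')$, where $S$ and $S'$ are modules for $\Spin(N)$ and $\widetilde\Gamma$. They are tilting, because on identity components they are sums of tensor products of spin and half-spin modules. The anti-involutions $\tau,\tau'$ are the adjoints for invariant nondegenerate forms on $S,S'$, say of types $\epsilon,\epsilon'$. By Proposition~\ref{P:Digits}, $\Theta$ takes the algebra with anti-involution $(A,\tau)$ to $(A',\tau')$.

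Comparing the traces of $\tau$ on $A$ and of $\tau'$ on $A'$ gives $\epsilon\dim S=\epsilon'\dim S'$ in $\F$. Hence
\[
\epsilon\epsilon'=\dim S/\dim S'=2^{(N-\sum_iN_i)/2}=z.
\]
Twisting by $-1\in\widetilde\Gamma$ changes the signs of the type and of the dimension of $S'$. It changes neither the even part of the category nor $(A',\tau')$. So $S'\in\sT(\widetilde\Gamma)^z$ has the same type and the same nonzero dimension as $S$.

As an $\SO(N)$-module, $\Lambda(V)$ is $A$ or $A\oplus A$. So $A$ generates $\sT(\SO(N))$, and $A'$ generates $\sT(\Gamma^+)$. An odd object $X$ is a summand of $S\otimes(S\otimes X)$, and likewise for $S'$. Thus $S$ and $S'$ generate, and Lemma~\ref{L:Root} applies.
\end{proof}

\section{Semisimplification in characteristic two}

In this section $p=2$.

\subsection{Webs}

With Theorem~\ref{T:Web} available, the colored Brauer argument of \cite{BEEO,BT} goes through.

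\begin{proof}[Proof of Theorem~\ref{T:Two}(a)]
Let $\mathbf{Br}$ be the Brauer category with strands colored by $i\geq0$, where a circle of color $i$ has value $N_i$. By Lucas' theorem $\binom{N}{2^i}=N_i$ in $\F$, so $i\mapsto2^i$ defines a functor from $\mathbf{Br}$ to $\Web_\F(\Og(N))$. Its image generates. Indeed, splitting a strand $k$ into the terms of its binary expansion and merging them again gives an odd multiple of the identity.

The set $\mathcal{A}((a,b,a+b))$ has one element, so $\Hom(a\otimes b,a+b)$ is spanned by $m_{a,b}$. If $a,b>0$ and $a+b=2^i$, then $m_{a,b}s_{a,b}=0$, so $s_{a,b}$ is negligible. Hence, when all entries of $\K$ are powers of $2$, each $D_A$ is negligible or a colored Brauer diagram. By Lemmas~\ref{L:Span} and \ref{L:Cups}, the functor from $\mathbf{Br}$ to the semisimplification is full. The semisimplification is semisimple by Theorem~\ref{T:Web} and \S\ref{SS:Reminder}.

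The vector representations of the $\Og(N_i)$ are zero or the nontrivial character of $\mu_2$. They define a full functor from $\mathbf{Br}$ to the semisimple category $\boxtimes_i\Rep(\Og(N_i))$, and its image generates. Apply \eqref{E:Common}.
\end{proof}

\subsection{Tilting modules}

Fong's lemma says that nontrivial self-dual simple modules in characteristic two have even dimension. To obtain the same for tilting modules, we need an invariant form that is both symmetric and nondegenerate.

\begin{proposition}\label{P:Fong}
Let $G$ be connected reductive. Every self-dual indecomposable tilting module $T(\lambda)$ has a nondegenerate symmetric invariant bilinear form. If $\lambda\neq0$, then $\dim T(\lambda)$ is even.
\end{proposition}

\begin{proof}
Let $\mathcal{O}$ be the ring of Witt vectors of $\F$. The module $T(\lambda)$ lifts to a module $T$ over $\mathcal{O}$ with a Weyl filtration \cite[E.20]{Ja}. Write it as $0=T_0\subset\dots\subset T_r=T$, with $\Delta_j=T_j/T_{j-1}$ and $\Delta_1=\Delta(\lambda)$. Put $\epsilon=(-1)^{\langle\lambda,2\rho^\vee\rangle}$. Let $\Z/2$ act on $M_j=\Hom_G(T_j\otimes T_j,\mathcal{O})$ by $\epsilon$ times the flip.

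We have $\Ext^1_G(X\otimes Y,\mathcal{O})=0$ whenever $X$ and $Y$ have Weyl filtrations. So restriction $M_j\to M_{j-1}$ is surjective, and its kernel $Q_j$ fits into an exact sequence
\[
0\to\Hom_G(\Delta_j\otimes\Delta_j,\mathcal{O})\to Q_j\to\Hom_G(T_{j-1}\otimes\Delta_j,\mathcal{O})\oplus\Hom_G(\Delta_j\otimes T_{j-1},\mathcal{O})\to0.
\]
The last term is an induced $\Z/2$-module. The first term is $0$ or $\mathcal{O}$, and $\Z/2$ acts trivially on it. To see this, recall that in characteristic zero a self-dual simple module of highest weight $\mu$ has symmetry type $(-1)^{\langle\mu,2\rho^\vee\rangle}$. This sign is $\epsilon$ whenever $\lambda-\mu$ lies in the root lattice.

Since $H^1(\Z/2,\mathcal{O})=0$, we get $H^1(\Z/2,Q_j)=0$. So $M_j\to M_{j-1}$ is surjective on $\Z/2$-invariants. Thus a generator of $M_1\cong\mathcal{O}$ extends to an $\epsilon$-symmetric form on $T$. Its reduction $\beta$ is a symmetric form on $T(\lambda)$. The associated map $T(\lambda)\to T(\lambda)^*\cong T(\lambda)$ is nonzero on the highest weight space. So it is not nilpotent, and therefore it is an isomorphism.

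Suppose that $\dim T(\lambda)$ is odd. Then $\beta$ is not alternating, so it has an orthonormal basis \cite{Al}. The sum $u$ of the basis vectors is the unique vector with $\beta(v,v)=\beta(u,v)^2$ for all $v$. So $u$ is $G$-invariant. As $\beta(u,u)=\dim T(\lambda)=1$ in $\F$, the line $\F u$ is a direct summand. Hence $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Two}(b)]
The modules $T(\varpi_j)$ for the fundamental weights generate $\Tilt(G)$. Outside types $A$ and $E_6$, each of them is self-dual or a half-spin module. All of them are therefore negligible, by Proposition~\ref{P:Fong} and since half-spin modules have even dimension.

In type $E_6$ we use Bourbaki's numbering. The modules $T(\varpi_2)$ and $T(\varpi_4)$ are self-dual, hence negligible. The only dominant weight below $\varpi_3$ is the minuscule weight $\varpi_6$. We have $\dim\Delta(\varpi_3)=351$ and $\dim L(\varpi_3)=324$ \cite{Lu}. So the radical of $\Delta(\varpi_3)$ is the $27$-dimensional module $L(\varpi_6)$, and $\Ext^1(\Delta(\varpi_6),\Delta(\varpi_3))$ is one-dimensional. Hence $T(\varpi_3)$ and its dual $T(\varpi_5)$ have dimension $378$ and are negligible.

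Thus $\sT(G)$ is generated by the simple object $X=T(\varpi_1)$ and its dual. The dominant weights of $X\otimes X^*$ are $\varpi_1+\varpi_6$, $\varpi_2$ and $0$, all of them self-dual. By Proposition~\ref{P:Fong}, the object $X\otimes X^*$ is a multiple of $\one$ in $\sT(G)$. So $X$ is invertible.

Over a Levi subgroup of type $D_5$, the module $X$ is the sum of a nontrivial character $\psi$ and simple modules of dimensions $10$ and $16$. So the only indecomposable summand of odd dimension in the restriction of $X^{\otimes j}$ is $\psi^j$. Therefore $X$ has infinite order. The symmetry on $X\otimes X$ is a scalar of square one, so it is $1$. Hence $\sT(G)\cong\Rep(\mathbb{G}_m)$.
\end{proof}

\section{An exceptional semisimplification}

In this section $G$ has type $E_8$ and $p=29$. Theorem~\ref{T:E8} is the combination of Propositions~\ref{P:Count} and \ref{P:Exotic}.

\subsection{The simple objects}

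The count is governed by the elements of the affine Weyl group that have a unique reduced word. These form Lusztig's subregular cell. See \cite[\S3]{OU} for its use in the setting of quantum groups at roots of unity of order at least the Coxeter number.

\begin{proposition}\label{P:Count}
Exactly $44$ indecomposable tilting modules have dimension prime to $29$. All of them are Weyl modules.
\end{proposition}

\begin{proof}
We shift weights by $\rho$, and write $T[\nu]=T(\nu-\rho)$ and $\Delta[\nu]=\Delta(\nu-\rho)$ for strictly dominant $\nu$. The linkage classes correspond to the weights in the closure of the fundamental alcove $C$. These are the solutions $x\in\Z_{\geq0}^9$ of $\sum_sa_sx_s=29$. Here $s$ runs over the simple affine reflections, and the marks $a_s$ are $1,2,3,4,5,6,4,2,3$, starting with $s_0$. They add up to $30$, so every $x$ lies on a wall.

The weights that lie exactly on the walls in a set $J$ correspond to the ways of writing $\sum_{s\in J}a_s-1$ as a nonnegative integral combination of the marks outside $J$. For $J=\{s\}$ their number is $1,1,3,5,10,15,5,1,3$, in the above order, with total $44$. For $|J|=2$ there is always such a weight. This is clear if $s_0\notin J$, and otherwise it holds because each mark other than $1$ is a sum of other marks greater than $1$.

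In Weyl's dimension formula the denominator contains the prime $29$ exactly once. If $x$ lies on two walls, the numerator has at least two factors divisible by $29$. So all tilting modules in the class of such an $x$ are negligible.

Let $W^+$ be the set of affine Weyl group elements $w$ for which $wC$ is dominant. It is closed under taking prefixes of reduced words, and $w\neq1$ lies in $W^+$ if and only if all its reduced words start with $s_0$. We use the following standard fact. Let $x,y\in\overline C$ be weights, and let $w\in W^+$ be longest in its coset for the stabilizer $W_y$. Then $wy$ is strictly dominant. If $wx$ is strictly dominant too, then
\begin{equation}\label{E:Translate}
T[wx]\text{ is a summand of the translate of }T[wy]\text{ from }y\text{ to }x.
\end{equation}
Indeed, by strong linkage the Weyl factors of $T[wy]$ have the form $\Delta[vy]$ with $v\leq w$ in the Bruhat order. Those of the translate then have the form $\Delta[vux]$ with $u\in W_y$, so that $vu\leq w$, and $\Delta[wx]$ is among them \cite[II.6, II.7.13]{Ja}. So it is a factor of maximal highest weight.

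Now let $x$ lie only on the wall $s$. The strictly dominant weights in its orbit are the $wx$ with $w\in W^+$ and $ws<w$. We claim that $T[wx]$ is negligible if $w$ has more than one reduced word, and argue by induction on the length of $w$. If $w$ has a right descent $t\neq s$, choose $y$ exactly on the walls $s,t$ and apply \eqref{E:Translate}. Otherwise $v=ws$ has more than one reduced word. Choose a right descent $t$ of $v$ and a weight $y$ only on the wall $t$. Then $T[vy]$ is negligible by induction, and so is $T[vx]=T[wx]$ by \eqref{E:Translate}.

The affine Dynkin diagram is a simply laced tree. So for each $s$ there is exactly one $w_s\in W^+$ that has a unique reduced word and ends in $s$, namely the product along the path from $s_0$ to $s$. The elements of $W^+$ strictly below $w_s$ are its proper prefixes, and none of them has descent $s$. Hence $T[w_sx]=\Delta[w_sx]$.

The weight $w_sx$ lies on exactly one reflection hyperplane. The corresponding affine root is the sum of the simple roots along the path, in which the root of $s_0$ occurs once. So the numerator in Weyl's formula has exactly one factor divisible by $29$, and this factor equals $29$. Thus each of the $44$ classes contains exactly one indecomposable tilting module that is not negligible.
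\end{proof}

\subsection{Comparison with Verlinde categories}

\begin{proposition}\label{P:Exotic}
The category $\sT(G)$ is not of Verlinde type.
\end{proposition}

\begin{proof}
Let $\fa\in\sT(G)$ be the image of the Lie algebra of $G$. It is a simple object of dimension $248=16$ in $\F$, and a Lie algebra with nondegenerate Killing form. It acts naturally on all objects, by derivations on tensor products. The Weyl factors of the square of the adjoint module have highest weights $\lambda=0,\varpi_8,\varpi_1,\varpi_7,2\varpi_8$, with $(\lambda,\lambda+2\rho)=0,60,96,120,124$. These numbers are distinct modulo $29$. Therefore:
\begin{equation}\label{E:Casimir}
\text{on }\fa\otimes\fa\text{ the Casimir operator of }\fa\text{ has at most five eigenvalues, and its kernel is }\one.
\end{equation}

Suppose that $\sT(G)\cong\sT(\Gamma)^z$, with $\Gamma$ as in the definition of Verlinde type. The object $\fa$ is simple and has a nonzero bracket, so $z$ acts trivially on it. Thus we may regard $\fa$ as a Lie algebra in $\sT(\Gamma)$. Let $\fk\in\sT(\Gamma)$ be the image of the Lie algebra of the derived group of $\Gamma^\circ$. It acts on $\fa$ by derivations.

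All derivations of $\fa$ are inner. The usual proof applies in any symmetric tensor category: a derivation $D$ that is orthogonal to $\ad\fa$ for the trace form satisfies $\tr(\ad(Dx)\ad y)=\tr(D\ad[x,y])=0$, so it vanishes. We therefore get a Lie algebra map $\varphi\colon\fk\to\fa$.

\textit{Case 1: $\varphi=0$.} Restriction to a principal $\SL(2)$ of $\Gamma^\circ$ induces a functor $\sT(\Gamma)\to\sT(\SL(2))$, see \cite[\S3.2]{CEN}. The Lie algebra $\mathfrak{sl}_2$ acts trivially on the image of $\fa$. Its Casimir eigenvalue $j(j+2)$ on $T(j)$, for $0\leq j\leq p-2$, vanishes only for $j=0$ and $j=p-2$. These two objects span the category of super vector spaces.

So the semisimple category generated by $\fa$ has a fiber functor to super vector spaces, and the associated affine supergroup scheme is linearly reductive. By the theorems of Masuoka \cite{Mas} and Nagata, such a supergroup scheme is purely even with diagonalizable identity component. In particular its Lie algebra is abelian. The action of $\fa$ on itself factors through this Lie algebra. Since $[\fa,\fa]=\fa\neq0$, this is a contradiction.

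\textit{Case 2: $\varphi\neq0$.} Then $\varphi$ is surjective. In $\sT(\Gamma^\circ)$ the Lie algebra $\fk$ is the direct sum of the images $\fk_j$ of the simple factors, and the nonzero ones are pairwise nonisomorphic simple objects. So the restriction of $\fa$ is the sum of some of the $\fk_j$, as a Lie algebra. Each of these contributes a copy of $\one$ to the kernel in \eqref{E:Casimir}. Hence there is only one. It comes from a simple Lie algebra with Coxeter number less than $29$ and dimension congruent to $16$ modulo $29$.

The exceptional dimensions $14,52,78,133$ do not qualify. Nor does $n^2-1$, because $17$ is not a square modulo $29$. The congruence $N(N-1)/2\equiv16$ has the solutions $N\equiv10,20$. For $\mathfrak{sp}_{2n}$ we would need $N=-2n$, which is impossible for $2n\leq28$. This leaves $\mathfrak{so}_N$ with $N=10$ or $N=20$.

In these two cases the square of the adjoint module has the highest weights
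\[
0,\quad(1,1),\quad(2),\quad(1,1,1,1),\quad(2,1,1),\quad(2,2).
\]
All of them lie in the fundamental alcove. Up to a common nonzero factor, their Casimir eigenvalues are
\[
0,\quad2N-4,\quad2N,\quad4N-16,\quad4N-8,\quad4N-4.
\]
Modulo $29$ these are $0,16,20,24,3,7$ for $N=10$, and $0,7,11,6,14,18$ for $N=20$. Six distinct eigenvalues contradict \eqref{E:Casimir}.
\end{proof}

\end{document}
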